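\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tfl}{t_{\mathrm{flat}}}
\newcommand{\tfrs}{t_{\mathrm{FRS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

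\begin{document}
\title[Convolutions of Lie algebra and matrix word maps]{On the number of convolutions needed to regularize Lie algebra and matrix word maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a Lie algebra word of degree $d$ which is not an identity of a simple Lie algebra $\g$. Glazer and Hendel proved that the word map $\g^r\to\g$ becomes flat after $O(d^3)$ self-convolutions, and flat with fibers of rational singularities (FRS) after $O(d^4)$, and they asked for the optimal exponents.

We show that $O(d)$ convolutions give both properties once the rank of $\g$ exceeds $2d$. In arbitrary rank, $O(d^2)$ give flatness and $O(d^3)$ give the (FRS) property. The exponents $1$ and $2$ are optimal. For the latter we construct Lie words of degree $O(n)$ which are non-trivial on $\fsl_n$ and vanish on a hypersurface. For matrix words the same upper bounds hold, and all three exponents are optimal.
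\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A Waring type problem asks how many values of a given map must be added to cover its target. The probabilistic version asks when such sums become evenly distributed. For a polynomial map this is a question about the geometry of the fibers: their dimensions govern point counts over finite fields, and their singularities govern point counts over the rings $\mathbb{Z}/p^k\mathbb{Z}$ (see \cite{AA16,GH}).

\begin{defn}
Let $\varphi:X\to W$ and $\psi:Y\to W$ be morphisms from smooth varieties to a vector space. Their \emph{convolution} is $\varphi*\psi(x,y)=\varphi(x)+\psi(y)$, and $\varphi^{*t}$ is the convolution of $t$ copies of $\varphi$. Following \cite{AA16}, $\varphi$ is \emph{(FRS)} if it is flat and its fibers are reduced with rational singularities.
\end{defn}

We consider \emph{word maps} $\varphi_w:W^r\to W$ of two kinds. Either $w$ lies in a free Lie algebra and $W=\g$ is a simple Lie algebra, or $w$ lies in a free associative algebra and $W=M_n$. The map is \emph{generating} if its image lies in no affine hyperplane. For Lie words this just means $\varphi_w\neq0$. For a generating word map, let $\tfl(w,W)$ and $\tfrs(w,W)$ be the least $t$ for which $\varphi_w^{*t}$ is flat, respectively (FRS).

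Aizenbud and Avni \cite{AA16} bounded $\tfrs$ for the commutator, independently of the rank. Glazer and Hendel \cite[Theorems A and B]{GH} did so for all words: if $w$ has degree $d$, then $\tfl\le Cd^3$ and $\tfrs\le Cd^4$, with $C<10^6$. To our knowledge these bounds have not been improved (cf.\ the survey \cite{BG}). They observed that the exponents must be at least $1$, and posed the following problem.

\begin{question}[{\cite[Question 1.15(3)]{GH}}]\label{que}
What is the least $\alpha$ such that $O(d^\alpha)$ convolutions make every generating Lie algebra word map of degree $d$ flat? What is it for the (FRS) property?
\end{question}

They also expected the answer to change if only Lie algebras of large rank are allowed.

\subsection{Main results}
In large rank the answer is $\alpha=1$ for both properties.

\begin{theorem}\label{A}
Let $\varphi_w:W^r\to W$ be a generating word map, with $w$ of degree $d$, and let $n>2d$.
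\begin{enumerate}
\item If $W=\fsl_n$, then $\tfrs(w,W)\le10d+5$.
\item If $W=\mathfrak{so}_{2n}$, $\mathfrak{so}_{2n+1}$ or $\mathfrak{sp}_{2n}$, then $\tfrs(w,W)\le80d+40$.
\item If $W=M_n$, then $\tfrs(w,W)\le11d+6$.
\end{enumerate}
Conversely, for every $d\geq2$ there are words of degree $d$ with $\tfl\ge\lfloor d/2\rfloor$ on $\fsl_n$, respectively on $M_n$, for infinitely many $n$.
\end{theorem}

With no assumption on the rank, both exponents of \cite{GH} drop by one.

\begin{theorem}\label{B}
Let $W$ be a simple Lie algebra or a matrix algebra, and let $w_1,\dots,w_m$ be words of degree at most $d$ which induce generating maps on $W$.
\begin{enumerate}
\item If $m\ge500d^2$, then $\varphi_{w_1}*\dots*\varphi_{w_m}$ is flat.
\item If $m\ge1000d^3$, then $\varphi_{w_1}*\dots*\varphi_{w_m}$ is (FRS).
\end{enumerate}
\end{theorem}

The linear bound of Theorem \ref{A} fails when the rank is a small multiple of $d$.

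\begin{theorem}\label{C}
There is an absolute constant $C$ such that for every even $n\ge14$, some Lie algebra word $w$ of degree at most $Cn$ is non-trivial on $\fsl_n$ and has $\tfl(w,\fsl_n)=n^2-1$.
\end{theorem}

\begin{theorem}\label{D}
For all $n,k\ge1$, some associative word $w$ of degree $6n-1+k$ is generating on $M_n$ and has $\tfl(w,M_n)=n^2$ and $\tfrs(w,M_n)\ge kn^2$.
\end{theorem}

\subsection{Further discussion of the main results}
Taking $k=n$ in Theorem \ref{D}, we obtain the following optimal exponents.
\begin{center}
\begin{tabular}{l|c|c|c}
 & rank $>2d$, flat or (FRS) & any rank, flat & any rank, (FRS)\\ \hline
Lie algebra words & $1$ & $2$ & between $2$ and $3$\\
matrix words & $1$ & $2$ & $3$
\end{tabular}
\end{center}
Thus Question \ref{que} is answered for flatness, and for both properties in large rank. We do not determine the (FRS) exponent of Lie words in arbitrary rank. By Theorem \ref{D}, a proof that it is less than $3$ could not apply to matrix words, as the arguments here and in \cite{GH} do.

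There are related results for group words of length $\ell$. Larsen, Shalev and Tiep \cite{LST19} obtained flatness after $O(\ell^4)$ convolutions. Avni, Glazer and Larsen \cite{AGL} showed that word measures on $\mathrm{SU}_n$ have bounded density after $O(\ell)$ convolutions if $n>8\ell$, which is the closest analogue of Theorem \ref{A}. See \cite{AGKL} for mixing in compact Lie groups.

\subsection{Methods and main ideas of the proofs}
As in the coloring method of \cite{AA16,GH}, we degenerate a convolution so that each summand is responsible for part of the target. We do not degenerate all the way to monomials. Instead we show that a \emph{single} copy of $\varphi_w$ is (FRS) onto a matrix block of size about $\frac n2\times\frac n{2d}$. The proof follows a subspace along a word, an idea used for group words in \cite{LaS12,AGL}. To handle a sum of exponentially many monomials, we restrict to a linear subspace of the variables and change basis after each letter.

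For the lower bounds we need words of degree $O(n)$ which vanish on a hypersurface. The classical constructions of Razmyslov and Zubrilin \cite{Raz83,Zub95} produce such words by alternating in $\dim W$ variables, so their degree is at least of order $n^2$ (see also \cite{DZ}). For matrices we reach linear degree using Grassmann variables, in the manner of Rosset's proof of the Amitsur--Levitzki theorem \cite{Ros76}. Our polynomial is a relative of the double Capelli polynomial \cite{GS89}.

For Lie words we first compute an invariant of $\fsl_n$ by linear algebra in the tangent spaces to orbits of rank two matrices, which have dimension $O(n)$. We then turn this computation into a Lie word by Poincar\'e--Birkhoff--Witt symmetrization.

\subsection{Conventions}
We work over $\CC$. By the Lefschetz principle, the results hold over every algebraically closed field of characteristic zero. Matrix units are denoted $e_{ij}$, and $\adj$ is the adjugate. All implied constants are absolute.

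\section{Preliminaries}

\subsection{Jet schemes}
Put $R_k=\CC[z]/(z^k)$. For an affine scheme $Y$, we regard $Y(R_k)$ as an algebraic set over $\CC$. It is the set of points of the $(k-1)$-st jet scheme of $Y$.

\begin{thm}[{\cite[Theorem 0.1]{Mus01}}]\label{mus}
An integral local complete intersection $Y$ has rational singularities if and only if $Y(R_k)$ is irreducible for all $k\geq1$. In this case $\dim Y(R_k)=k\dim Y$.
\end{thm}

\begin{lem}\label{lower}
Suppose a generating word map $\varphi_w$ vanishes to order at least $k\geq1$ along a subvariety $S\subseteq W^r$ of codimension $c$. Then $\tfl(w,W)\ge\dim W/c$ and $\tfrs(w,W)\ge k\dim W/c$.
\end{lem}

\begin{proof}
The zero fiber $Y$ of $\varphi_w^{*t}$ contains $S^t$, and $Y(R_k)$ contains all jets based at points of $S^t$. So both have codimension at most $tc$. If $\varphi_w^{*t}$ is flat, then $Y$ has codimension $\dim W$. If it is (FRS), then $Y(R_k)$ has codimension $k\dim W$, by Theorem \ref{mus} applied to the connected components of $Y$.
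\end{proof}

\subsection{Degenerations}
Let $\cP$ be either flatness or the (FRS) property. A polynomial map between vector spaces is \emph{graded} if, in some basis of the target, each coordinate is homogeneous of positive degree. We use the following known facts. For the (FRS) property, the first three rest on Elkik's theorems \cite{Elk78}.

\begin{fact}\label{fact}~
\begin{enumerate}
\item If the top-degree forms of the coordinates of a polynomial map $\Phi$ define a map which is $\cP$ at $0$, then $\Phi$ is $\cP$ \cite[Lemma 4.19]{GH}.
\item If $\Phi_\epsilon$ is a family of graded maps, polynomial in $\epsilon$, and $\Phi_0$ is $\cP$, then $\Phi_\epsilon$ is $\cP$ for all but finitely many $\epsilon$ (by (1) and \cite[Proposition 2.10]{GH}).
\item $\cP$ is preserved by products, by composition with a linear surjection of the target, by adding or removing dummy variables, and by convolution with any polynomial map (see \cite[Proposition 3.3]{GH} for the last).
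\item If $\varphi_1,\dots,\varphi_{2t}$ are polynomial maps to $W$ and every $\varphi_i^{*t}$ is $\cP$, then so is $\varphi_1*\dots*\varphi_{2t}$ \cite[Proposition 4.22]{GH}.
\end{enumerate}
\end{fact}

\begin{defn}
Let $\varphi:A\to W$ be graded. A \emph{limit} of $\varphi$ is a map $\psi=\lim_{\epsilon\to0}\varphi\circ\Lambda_\epsilon$, where $\Lambda_\epsilon:A'\to A$ is linear with entries in $\CC[\epsilon^{\pm1}]$. A subspace $U\subseteq W$ is \emph{$t$-good} for $\cP$ if there are $t$ limits of $\varphi$ with values in $U$ whose convolution is $\cP$ as a map to $U$.
\end{defn}

\begin{lem}\label{good}
If $U_1$ is $t_1$-good and $U_2$ is $t_2$-good, then $U_1+U_2$ is $(t_1+t_2)$-good. If $W$ is $t$-good, then $\varphi^{*t}$ is $\cP$.
\end{lem}

\begin{proof}
For the first claim, compose a product with the surjection $U_1\oplus U_2\to U_1+U_2$. For the second, Fact \ref{fact}(2) gives a linear map $\Lambda$ such that $\varphi^{*t}\circ\Lambda$ is $\cP$. So the restriction of $\varphi^{*t}$ to the image of $\Lambda$ is $\cP$. Now scale a complement of this image by $\epsilon$ and apply Fact \ref{fact}(2) again.
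\end{proof}

\section{Off-diagonal blocks of a word map}

In this section $f$ is a non-zero homogeneous associative polynomial of degree $e\ge1$ in $X=(X_1,\dots,X_r)$. Our goal is the following.

\begin{prop}\label{block}
Let $I,J\subseteq\{1,\dots,n\}$ be disjoint, of sizes $p,m\geq1$, with $p+(e+1)m\le n$. Then the map sending $X\in M_n^r$ to the $I\times J$ block of $f(X)$ is (FRS). The same holds for the $J\times I$ block.
\end{prop}

Fix $k$ and write $R=R_k$. All dimensions are over $\CC$. Since $R$ is self-injective, requiring a homomorphism $R^m\to R^N$ to vanish on a given submodule of dimension $a$ imposes exactly $aN$ linear conditions.

\begin{lem}\label{ker1}
For $N\ge m$, the set $\{\beta\in M_{N\times m}(R):\dim\ker\beta\ge a\}$ has codimension at least $a(N-m+1)$.
\end{lem}

\begin{proof}
Such a $\beta$ kills a submodule of $R^m$ of dimension $a$. Build this submodule along a composition series. Each step chooses a line in the kernel of $z$ on a quotient of $R^m$, and that kernel has dimension at most $m$. So these submodules form a family of dimension at most $a(m-1)$, while each imposes $aN$ conditions on $\beta$.
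\end{proof}

Write $\bar f(X)$ for the lower left $(n-m)\times m$ block of $f(X)$.

\begin{lem}\label{ker2}
For $n\ge(e+1)m$, the set $S_a=\{X\in M_n(R)^r:\dim\ker\bar f(X)\ge a\}$ has codimension at least $a\,(n-(e+1)m+1)$.
\end{lem}

\begin{proof}
We use induction on $e$. The set $S_a$ is a closed cone, so its components pass through $0$. Hence it suffices to bound the codimension of $S_a\cap L$ in $L$ for one linear subspace $L$.

Write $f=\sum_jf_jX_j$ and choose $i$ with $g:=f_i\ne0$. Let $L$ consist of the tuples
\[
X_j=\begin{pmatrix}0&0\\ \delta_{ij}\beta&X_j'\end{pmatrix},\qquad \beta\in M_{(n-m)\times m}(R),\quad X'\in M_{n-m}(R)^r .
\]
On $L$ we have $\bar f(X)=g(X')\beta$. If $e=1$, then $g$ is a constant and Lemma \ref{ker1} applies.

Let $e\ge2$, and fix $\beta$ with $\dim\ker\beta=b$. By the Smith normal form, $\beta=\gamma\binom B0$ with $\gamma\in\mathrm{GL}_{n-m}(R)$ and $B\in M_m(R)$. Then
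\[
\dim\ker\bigl(g(X')\beta\bigr)\le b+\dim\ker\bar g(\gamma^{-1}X'\gamma).
\]
By induction, the $X'$ with $(\beta,X')\in S_a$ have codimension at least $(a-b)(n-m-em+1)$. By Lemma \ref{ker1}, the $\beta$ with a given $b$ have codimension at least $b(n-2m+1)$. The sum of these bounds is at least $a(n-(e+1)m+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
The second statement follows from the first by transposing and reversing the monomials of $f$. After permuting indices, our map is $X\mapsto(I_p\ 0)\bar f(X)$. Let $Y$ be its zero fiber, and consider
\[
\mathcal Y=\{(X,\gamma)\in M_n(R)^r\times M_{p\times(n-m)}(R):\gamma\bar f(X)=0\}.
\]
It is cut out by $kmp$ equations, so each component has codimension at most $kmp$. By Lemma \ref{ker2}, the part of $\mathcal Y$ where $\dim\ker\bar f(X)=a$ has codimension at least
\[
a(p+1)+p(km-a)=kmp+a.
\]
Hence the part with $a=0$ is dense. It is a vector bundle over an open subset of $M_n(R)^r$, so $\mathcal Y$ is irreducible of codimension $kmp$.

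Now pass to the open subset where $\gamma=(\gamma_1\ \gamma_2)$ with $\gamma_1\in\mathrm{GL}_p(R)$. Conjugating $X$ by $\diag\bigl(I_m,\bigl(\begin{smallmatrix}\gamma_1&\gamma_2\\0&I\end{smallmatrix}\bigr)\bigr)$ identifies it with the product of $Y(R)$ and the set of such $\gamma$. Thus $Y(R_k)$ is irreducible of codimension $kmp$ for every $k$.

The case $k=1$ shows that $Y$ is an irreducible complete intersection and that our map is flat at $0$. The case $k=2$ shows that $Y$ is generically smooth, hence reduced. By Theorem \ref{mus}, $Y$ has rational singularities, and Fact \ref{fact}(1) finishes the proof.
\end{proof}

\section{Proof of the upper bounds}

\subsection{Reduction to graded maps}
Let $\varphi_w$ be generating, with $\deg w\le d$. In the Lie case, let $\varphi=\varphi'$ be the top non-zero homogeneous component of the map $\varphi_w$, and let $e$ be its degree.

In the matrix case, put $\g=\fsl_n$ and write $M_n=\g\oplus\CC$. Let $\varphi=(\varphi',\tau)$ consist of the top homogeneous components of the two projections of $\varphi_w$. Their degrees $e,e'$ lie in $[1,d]$. (If $n=1$ there is only $\tau$.)

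In both cases $\varphi'$ is equivariant and $\g$ is simple, so every coordinate of $\varphi'$ is non-zero. By Fact \ref{fact}(1) we may therefore replace $\varphi_w$ by $\varphi$. By equivariance, conjugates of $t$-good subspaces are $t$-good.

Let $\lambda$ be a cocharacter whose weights on $\g$ are at most $2$, and let $\pi_\lambda$ be the projection to its weight $2$ space. Then
\begin{equation}\label{limit}
\lim_{\epsilon\to0}\varphi\bigl(\epsilon^2\Ad\lambda(\epsilon)^{-e}X\bigr)=\pi_\lambda\varphi'(X).
\end{equation}
We also recall that $x_1^e+\dots+x_j^e$ is flat for $j\ge1$. It is (FRS) for $j>e$, since the cone over a smooth hypersurface of degree $e$ in $\mathbb P^{j-1}$ then has rational singularities.

\begin{lem}\label{trace}
In the matrix case, suppose $\g$ is $t$-good for $\cP$. Then $\varphi^{*(t+j)}$ is $\cP$, where $j=1$ for flatness and $j=d+1$ for the (FRS) property.
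\end{lem}

\begin{proof}
Let $\Phi$ be a convolution of $t$ limits which is $\cP$ as a map to $\g$. The restriction of $\varphi$ to a suitable line is a limit $\psi(x)=(x^ev,x^{e'})$, with $v\in\g$. For $\epsilon\ne0$, the map
\[
\Bigl(\Phi+\epsilon^e\sum_{i\le j}x_i^e\,v,\ \sum_{i\le j}x_i^{e'}\Bigr)
\]
is isomorphic to $\Phi*\psi^{*j}$. For $\epsilon=0$ it is a product of two maps which are $\cP$. Apply Fact \ref{fact}(2) and Lemma \ref{good}.
\end{proof}

\subsection{Low rank}

\begin{prop}\label{low}
We have $\tfl(w,W)\le\dim W$ and $\tfrs(w,W)\le(d+1)\dim W$.
\end{prop}

The second bound is essentially \cite[Proposition 5.7]{GH}. For flatness, \cite{GH} records the bound $(\dim W)^2$.

\begin{proof}
Apply \eqref{limit} to the coroot of the highest root $\theta$, and restrict to a line on which $\pi_\lambda\varphi'\ne0$. This gives a limit $x\mapsto x^ev$ with $0\ne v\in\g_\theta$. So $\g_\theta$ is $1$-good for flatness and $(d+1)$-good for the (FRS) property. Since $\g$ is a sum of $\dim\g$ conjugates of $\g_\theta$, Lemmas \ref{good} and \ref{trace} give the result.
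\end{proof}

\subsection{High rank}
Write $n=n_1+n_2$ with $n_1=\lceil n/2\rceil$. Let $\fsl_n=\fu^-\oplus\mathfrak l\oplus\fu^+$ be the corresponding decomposition into lower, diagonal and upper blocks.

\begin{lem}\label{span}
Let $n\geq3$.
\begin{enumerate}
\item $\fsl_n$ is the sum of $\fu^-$ and four conjugates of $\fu^+$.
\item Each of $\mathfrak{so}_{2n},\mathfrak{so}_{2n+1},\mathfrak{sp}_{2n}$ is a sum of eight conjugates of the subalgebra $\fsl_n$ of its Levi subalgebra $\fgl_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $y\in\fu^-$ we have $e^{\ad y}\fu^+\equiv[y,\fu^+]$ modulo $\fu^++\fu^-$. So we need $y_1,y_2,y_3\in\fu^-$ with $\sum_i[y_i,\fu^+]=\mathfrak l$. By duality, this says that their common centralizer in $\mathfrak l$ is zero. For even $n$, take the identity block and two generators of $M_{n/2}$. For odd $n$, the two blocks $(I\ 0)$ and $(0\ I)$ suffice.

(2) The algebra has a grading with $\g_0=\fgl_n$. The other pieces are $\Lambda^2\CC^n$ or $S^2\CC^n$, possibly $\CC^n$, and their duals. Each has an open $\mathrm{GL}_n$-orbit, and we choose $x_i\in\g_i$ in it. Then $[x_i,\fsl_n]$ has codimension at most $1$ in $\g_i$, and equals $\g_i$ for $\CC^n$ and its dual. For $A\in\fsl_n$ we have $e^{\ad x_i}A-A\in[x_i,A]+\g_{2i}$. So the sum of $\fsl_n$ and the at most four subalgebras $e^{\ad x_i}\fsl_n$ has codimension at most $3$. By simplicity, no proper subspace contains all conjugates of $\fsl_n$, so three more suffice.
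\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\cP$ be the (FRS) property. Let $f$ be the degree $e$ component of $w$, viewed as an associative polynomial. It is non-zero.

Map $\fgl_n$ to $W$ by the traceless projection in case (1), by the Levi embedding in case (2), and by the identity in case (3). Given disjoint $I,J$, apply \eqref{limit} to arguments from $\fgl_n$, with $\lambda$ of weight $1$ on $I$, weight $-1$ on $J$ and weight $0$ elsewhere. This shows that the $I\times J$ block of $f(X)$ is a limit of $\varphi$.

Put $m=\lfloor n_1/(d+1)\rfloor$. Since $n>2d$, we have $m\ge1$ and $n_1\le m(2d+1)$. So each of $\fu^\pm$ is a sum of at most $2d+1$ blocks, with one side equal to $n_2$ and the other at most $m$. These blocks are $1$-good by Proposition \ref{block}. By Lemmas \ref{good} and \ref{span}(1), $\fsl_n$ is $5(2d+1)$-good. This proves (1). Lemmas \ref{span}(2) and \ref{trace} then give (2) and (3).

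For the converse, let $j=\lfloor d/2\rfloor$ and $n=jq$ with $q\geq2$. The generating words $\ad(X)^{d-1}Y$ and $X^{d-1}Y$ vanish when $X^j=0$. The nilpotent orbit with $q$ Jordan blocks of size $j$ has codimension $jq^2$ in $M_n$ and $jq^2-1$ in $\fsl_n$. In both cases Lemma \ref{lower} gives $\tfl\ge j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $W$ is one of the algebras in Theorem \ref{A}, with $n>2d$, then $\tfrs(w_i,W)\le120d$. Otherwise $\dim W\le\max\{248,2d(4d+1)\}\le248d^2$, and Proposition \ref{low} gives $\tfl(w_i,W)\le248d^2$ and $\tfrs(w_i,W)\le496d^3$. Conclude by Fact \ref{fact}(3) and (4).
\end{proof}

\section{Lower bounds for matrix word maps}

\begin{prop}\label{semi}
There is a multilinear associative polynomial $f$ of degree $6n-2$, not an identity of $M_n$, with $n$ distinguished variables $x_1,\dots,x_n$, such that on $M_n$
\[
f(x_1g,\dots,x_ng,\dots)=\det(g)\,f(x_1,\dots,x_n,\dots)\qquad\text{for all }g\in M_n .
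\]
\end{prop}

\begin{proof}
Take variables $x_i,y_i$ for $i\le n$ and $x_j',y_j'$ for $j\le2n-1$. Take corresponding generators $\xi_i,\eta_i,\xi_j',\eta_j'$ of a Grassmann algebra, which commute with the variables. Put
\[
X=\sum\xi_ix_i,\quad Y=\sum\eta_iy_i,\quad X'=\sum\xi_j'x_j',\quad Y'=\sum\eta_j'y_j'.
\]
Let $f$ be the coefficient of the product of all the generators in $(XY+X'Y')^{3n-1}$.

Evaluate the variables in $M_n$, and let $U=(X\ X')$ and $V=\binom{Y}{Y'}$. The matrices $UV$ and $VU$ have sizes $n$ and $2n$, and their entries lie in the commutative even part of the Grassmann algebra. The entries of $U$ and $V$ are odd, so $\tr(UV)^j=-\tr(VU)^j$ for $j\ge1$. Hence $\det(1-zUV)\det(1-zVU)=1$, and
\[
(1-zUV)^{-1}=\adj(1-zUV)\det(1-zVU).
\]
The coefficient of $z^{3n-1}$ gives $(UV)^{3n-1}=\pm\adj(UV)\det(VU)$. The determinant has degree $n$ in $X$, so it is divisible by $\xi_1\cdots\xi_n$. Therefore
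\[
(XY+X'Y')^{3n-1}=\pm\adj(X'Y')\det(VU).
\]
Replacing $X$ by $Xg$ multiplies $VU$ on the right by $\diag(g,I)$. This proves the formula.

To see that $f\ne0$ on $M_n$, take $x_i=e_{1i}$ and $y_i=e_{i1}$, so that $XY=(\sum\xi_i\eta_i)e_{11}$. Let the $x_j'$ be $e_{11},\dots,e_{nn},e_{21},\dots,e_{n,n-1}$, and let the $y_j'$ be their transposes. View the $x_j'$ as the edges of a bipartite graph on row and column indices. This graph is a path starting at row $1$.

A non-zero contribution to the $(1,1)$ entry is a closed walk from row $1$ which uses each edge once in each direction, with $n$ factors $XY$ inserted at its visits to row $1$. The only such walk runs to the far end and back, and it visits row $1$ only at its two ends. The $n+1$ possible insertions contribute equally, so the $(1,1)$ entry of $f$ is $\pm(n+1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $Z,Z'$ be new variables. Let $D$ be the derivation which sends $x_i$ to $x_iZ$ and kills all other variables. Put $g=e^{zZ}$ in Proposition \ref{semi} and differentiate $k$ times at $z=0$. This gives $D^kf=\tr(Z)^kf$ on $M_n$.

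The word $w=(D^kf)Z'$ has degree $6n-1+k$. Its values include $0$ and span a non-zero conjugation-invariant right ideal, so $\varphi_w$ is generating. It vanishes to order at least $k$ along the hyperplane $\tr Z=0$. Apply Lemma \ref{lower} and Proposition \ref{low}.
\end{proof}

\section{Lower bounds for Lie algebra word maps}

Throughout this section $\g=\fsl_n$, with $n=2l+2\ge14$. By Lemma \ref{lower} and Proposition \ref{low}, Theorem \ref{C} follows from the next statement.

\begin{thm}\label{hyper}
There is a Lie word $w(Z_1,Z_2,Z_3,\dots)$ of degree $O(n)$ which is non-trivial on $\g$ and vanishes whenever $\tr(Z_1[Z_2,Z_3])=0$.
\end{thm}

Write $\langle\phi,x\rangle=\tr(\phi x)$, and set
\[
s=4n-6,\qquad k=2n-4=4l,\qquad H=\diag(1,-1,0,\dots,0).
\]
Let $\cC\subseteq M_n$ be the irreducible cone of matrices of rank at most $2$. Let $\cC^\circ$ be its dense open subset of matrices with two distinct non-zero eigenvalues. For $\phi\in\cC^\circ$, the form $\langle\phi,[x,y]\rangle$ on $\g$ has rank $s$, and its kernel is the centralizer $\g_\phi$. Hence this form has rank at most $s$ for every $\phi\in\cC$.

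A \emph{bracket polynomial} is a polynomial in the expressions $\langle\phi_i,u\rangle$, where $1\le i\le7$ and $u$ is a Lie monomial. We evaluate the $\phi_i$ in $M_n$ and the Lie variables in $\g$. Its \emph{degree} is its total degree in the Lie variables, which also bounds its degree in the $\phi_i$.

\subsection{Computing an invariant by bracket polynomials}

\begin{prop}\label{theta}
There is a bracket polynomial $\Theta$ of degree $O(n)$, in $Z_1,Z_2,Z_3$ and further Lie variables, such that:
\begin{enumerate}
\item $\Theta=0$ whenever all $\phi_i$ lie in $\cC$ and $\tr(Z_1[Z_2,Z_3])=0$.
\item $\Theta\ne0$ at some point where all $\phi_i$ are conjugate to $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Take Lie variables $x_1,\dots,x_{7s}$ and $y_1,\dots,y_s$. Call $(\phi,x,y)\in\cC^7\times\g^{8s}$ \emph{admissible} if the following hold:
\begin{itemize}
\item all $\phi_i$ lie in $\cC^\circ$, their column spaces are linearly independent, and so are their row spaces;
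\item the $y_b$ form a basis of $\g/\g_{\phi_i}$ for each $i$;
\item the $x_a$ span $\g/\bigcap_i\g_{\phi_i}$.
\end{itemize}
Admissible points are dense.

\emph{Step 1: traces on a centralizer.} At an admissible point, the matrix $\Omega_i=(\langle\phi_i,[y_a,y_b]\rangle)_{a,b}$ is invertible. For $v_1,v_2,v_3\in\g$ put
\[
B_i(v_1,v_2,v_3)=\bigl(\langle\phi_i,[y_a,\ad(v_1)\ad([v_2,v_3])y_b]\rangle\bigr)_{a,b}.
\]
Suppose that $v_1,v_2,v_3\in\g_{\phi_i}$. Then $\Omega_i^{-1}B_i$ is the matrix of $\ad(v_1)\ad([v_2,v_3])$ on $\g/\g_{\phi_i}$. This module is the sum of two characters and four twists of the standard representation of $\fgl_{n-2}$ or its dual. Since $[v_2,v_3]\in\fsl_{n-2}$, we get
\begin{equation}\label{cent}
\tr\bigl(\adj(\Omega_i)B_i(v_1,v_2,v_3)\bigr)=4\det(\Omega_i)\tr(v_1[v_2,v_3]).
\end{equation}

\emph{Step 2: decomposition into centralizers.} We claim that at an admissible point, each $Z\in\g$ can be written as
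\begin{equation}\label{dec}
Z=\sum_AZ^A,\qquad Z^A\in\g_{\phi_i}\text{ for all }i\notin A,
\end{equation}
where $A$ runs over the two-element subsets of $\{1,\dots,7\}$.

Let $K_j$ be the space of column vectors killed by all $\phi_i$ with $i\ne j$, and let $K_j'$ be the analogous space of row vectors. By independence, the $K_j$ span all columns and the $K_j'$ span all rows. So $M_n=\sum_{j,j'}K_j\otimes K'_{j'}$. The space $K_j\otimes K'_{j'}$ commutes with $\phi_i$ for $i\ne j,j'$. Subtracting scalars gives \eqref{dec}.

Fix one subset $A_0$. By moving elements of $\bigcap_i\g_{\phi_i}$ into $Z^{A_0}$, we may assume that $Z^A=\sum_ac_a^Ax_a$ for $A\ne A_0$, and that $Z^{A_0}=Z-\sum_{A\ne A_0}Z^A$. Then \eqref{dec} becomes the linear system
\[
\langle\phi_i,[Z^A,y_b]\rangle=0\qquad(\text{all }A,\ i\notin A,\ b\le s)
\]
in the $O(n)$ unknowns $c_a^A$. Its coefficients and constant terms are bracket polynomials of degree at most $2$, and only the constant terms involve $Z$.

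Choose an admissible point at which the coefficient matrix has the largest rank among admissible points. The kernel of this matrix depends only on the $\g_{\phi_i}$ and on $x$. So, changing eigenvalues, we may assume that all $\phi_i$ are conjugate to $H$. Let $\delta$ be a minor, of size equal to this rank, which is non-zero at the chosen point.

At every admissible point with $\delta\ne0$, Cramer's rule for this minor solves the system, with the remaining unknowns set to zero. For this solution, $\delta Z^A$ is a combination of $Z$ and the $x_a$ whose coefficients are bracket polynomials of degree $O(n)$.

\emph{Step 3.} For each triple $(A_1,A_2,A_3)$ choose an index $i\notin A_1\cup A_2\cup A_3$. This is why we use seven matrices. Define
\[
\Theta=\sum_{A_1,A_2,A_3}\tr\Bigl(\adj(\Omega_i)\,B_i\bigl(\delta Z_1^{A_1},\delta Z_2^{A_2},\delta Z_3^{A_3}\bigr)\Bigr)\prod_{j\ne i}\det\Omega_j .
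\]
This is a bracket polynomial of degree $O(n)$. By \eqref{cent} and \eqref{dec},
\[
\Theta=4\,\delta^3\,\tr(Z_1[Z_2,Z_3])\prod_j\det\Omega_j
\]
at admissible points with $\delta\ne0$. By density this holds whenever all $\phi_i\in\cC$, and both claims follow.
\end{proof}

\subsection{Symmetrization}
For $P\in\CC[M_n]$, let $P(\partial)$ be the constant coefficient differential operator in $X\in M_n$ with $P(\partial)e^{\langle\phi,X\rangle}=P(\phi)e^{\langle\phi,X\rangle}$. Define
\[
\mu:\CC[M_n]\to\End(\g),\qquad \mu(P)=P(\partial)e^{\ad X}\big|_{X=0}.
\]
Explicitly,
\begin{equation}\label{sym}
\mu\bigl(\langle\phi,u_1\rangle\cdots\langle\phi,u_j\rangle\bigr)=\frac1{j!}\sum_{\pi\in S_j}\ad(u_{\pi(1)})\cdots\ad(u_{\pi(j)}).
\end{equation}
We show that $\mu$ sees only the jet of $P$ along $\cC$ of order about $2n$, and we compute its effect in order $k=2n-4$. Both arguments use MacMahon's master theorem, in the following form. For a row $a$ and a column $b$ of variables, and square matrices $T,B$, there is an equality of formal power series
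\begin{equation}\label{wick}
\exp\Bigl(\sum_{i,j}T_{ij}\,\partial_{b_i}\partial_{a_j}\Bigr)e^{aBb}\Big|_{a=b=0}=\det(1-TB)^{-1}.
\end{equation}
(By density and a change of variables, it suffices to check this for $T=I$ and diagonal $B$.)

\begin{lem}\label{vanish}
If $P\in\CC[M_n^7]$ vanishes to order greater than $7(2n-2)$ at every point of $\cC^7$, then $\mu^{\otimes7}(P)=0$.
\end{lem}

\begin{proof}
By \eqref{wick} with $T=I$, the degree $j$ part of $\det(1-X)^{-1}$ is a linear combination of functions $\langle\phi,X\rangle^j$ with $\phi$ of rank at most $1$. We have $(1-X)^{-1}=\adj(1-X)\det(1-X)^{-1}$. So each entry of a power of $X$ is a sum of such functions multiplied by polynomials of degree at most $n-1$.

Matrix coefficients of powers of $\ad X$ are sums of products of two such entries. By polarization, they are sums of terms $E(X)\langle\phi,X\rangle^j$ with $\phi\in\cC$ and $\deg E\le2n-2$.

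Hence the matrix coefficients of $\mu^{\otimes7}(P)$ are combinations of the numbers
\[
P(\partial)\prod_{i=1}^7E_i(X_i)\langle\phi_i,X_i\rangle^{j_i}\Big|_{X=0},\qquad\phi_i\in\cC,\quad\deg E_i\le2n-2 .
\]
Up to a constant, such a number is a Taylor coefficient of the function
\[
(z_1,\dots,z_7)\mapsto\bigl(E_1(\partial)\cdots E_7(\partial)P\bigr)(z_1\phi_1,\dots,z_7\phi_7),
\]
where $E_i(\partial)$ acts on the $i$-th argument. This function is zero by assumption.
\end{proof}

For $P\in\CC[M_n]$ consider the entire function
\[
F_P(t)=P(\partial)e^{\ad X}\big|_{X=tH}=\sum_{j\ge0}\frac{t^j}{j!}\,\mu\bigl(P\cdot\langle\phi,H\rangle^j\bigr).
\]
Embed $M_{n-2}$ in $M_n$ as the lower right block, and define $\Pi\in\End(\g)$ by $\Pi(Y)=e_{11}Ye_{22}$.

\begin{lem}\label{asym}
Let $\deg P\le N$.
\begin{enumerate}
\item $F_P$ is a combination of the functions $t^{-j}e^{\nu t}$, for integers $0\le j\le N$ and $|\nu|\le2$, with coefficients in $\End(\g)$.
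\item Suppose $P$ vanishes to order at least $k$ along $\cC$. Let $Q$ be the degree $k$ part of the polynomial $\sigma\mapsto P(H+\sigma)$ on $M_{n-2}$. Then the coefficient of $t^{-k}e^{2t}$ in $F_P$ is $\bigl(Q(\partial)\det^2\bigr)\,\Pi$, where $\det$ is the determinant on $M_{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=tH+L$ with $t\ne0$. Expand $e^{\ad X}=\frac1{2\pi i}\oint e^\zeta(\zeta-\ad X)^{-1}d\zeta$ in powers of $L$, and take residues at the eigenvalues $\nu t$ of $\ad(tH)$. This gives (1).

The eigenvalue $2t$ is simple. Its contribution to $e^{\ad X}$ is the operator $Y\mapsto e^{\lambda_1-\lambda_2}p_1Yp_2$. Here $\lambda_1,\lambda_2$ are the eigenvalues of $X$ near $t,-t$, and $p_1,p_2$ are their spectral projections. We expand these as power series in $L$.

Give $t$ weight $2$. Give a matrix entry with indices $(i,j)$ weight $0$, $1$ or $2$, according to how many of $i,j$ exceed $2$. Let $L''$ be the lower right block of $L$. Let $a,a'$ be the last $n-2$ entries of its first two rows, and $b,b'$ those of its first two columns.

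A term of $\lambda_1-t$ of degree $j$ in $L$ carries the factor $t^{1-j}$. It involves both the first row and the first column of $L$, since $\lambda_1=t$ if either vanishes. So its weight is at most $0$, and the terms of weight $0$ involve no other row or column index below $3$. When the second row and column vanish, we have $\lambda_1=t+L_{11}+a(\lambda_1-L'')^{-1}b$. Hence the weight $0$ part of $\lambda_1-t$ is $L_{11}+a(t-L'')^{-1}b$.

In the same way, $\lambda_2+t$ equals $L_{22}-a'(t+L'')^{-1}b'$ up to terms of negative weight. A term of $p_i-e_{ii}$ of degree $j$ carries $t^{-j}$ and involves the index $i$, so it has negative weight. Thus the contribution of the eigenvalue $2t$ is
\[
e^{2t}e^{\langle H,L\rangle}\bigl(G(L,t)\,\Pi+\text{terms of negative weight}\bigr),
\]
where
\[
G(L,t)=\exp\bigl(a(t-L'')^{-1}b+a'(t+L'')^{-1}b'\bigr).
\]
When we apply $P(\partial)$, the factor $e^{\langle H,L\rangle}$ replaces it by $P(H+\partial)$.

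Near $H$, the variety $\cC$ is smooth, and its ideal is generated by the entries of the Schur complement of the upper left $2\times2$ corner. As functions of $\psi=\phi-H$, these entries have weight $2$. When the corner of $\psi$ is zero, they are
\[
\sigma_{ij}(\psi)=\psi_{ij}-\psi_{i1}\psi_{1j}+\psi_{i2}\psi_{2j}\qquad(i,j>2).
\]
So all monomials of $P(H+\psi)$ have weight at least $2k$. The part of weight $2k$, with the corner set to zero, is $Q(\sigma(\psi))$. Since $G$ does not involve the corner of $L$, the coefficient of $t^{-k}e^{2t}$ in $F_P$ is $Q(\sigma(\partial))G(L,1)|_{L=0}\cdot\Pi$.

Finally, let $T\in M_{n-2}$. The operator $e^{\langle T,\sigma(\partial)\rangle}$ shifts $L''$ by $T$ and contracts $a$ with $b$, and $a'$ with $b'$. By \eqref{wick},
\begin{align*}
e^{\langle T,\sigma(\partial)\rangle}G(L,1)\big|_{L=0}
&=\det\bigl(1+T(1-T)^{-1}\bigr)^{-1}\det\bigl(1-T(1+T)^{-1}\bigr)^{-1}\\
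&=\det(1-T)\det(1+T).
\end{align*}
Apply $Q(\partial_T)$ at $T=0$. As $n$ is even, the degree $k$ part of the right side is $\det(T)^2$. This gives (2).
\end{proof}

\begin{lem}\label{psi}
There is a bracket polynomial $\Psi$ of degree $O(n)$, in a single matrix $\phi$, which vanishes to order at least $k$ along $\cC$ for all values of its Lie variables, and for some values satisfies $Q(\partial)\det^2\ne0$, with $Q$ as in Lemma \ref{asym}.
\end{lem}

\begin{proof}
Let $\Psi$ be the product of four copies, in disjoint variables, of
\[
\Delta=\det\bigl(\langle\phi,[u_a,v_b]\rangle\bigr)_{a,b\le s+l}.
\]
On $\cC$ this matrix has corank at least $l$. So $\Delta$ vanishes there to order at least $l$, and $\Psi$ to order at least $4l=k$.

Split $\{3,\dots,n\}$ into sets $I,J$ of size $l$, and fix $i_0\in I$. Let both $u_1,\dots,u_s$ and $v_1,\dots,v_s$ be the matrix units which do not commute with $H$. Let the remaining $u_a$ be the traceless parts of $e_{ii_0}$, for $i\in I$, and the remaining $v_b$ be $e_{i_0j}$, for $j\in J$.

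At $\phi=H+\sigma$ the matrix is block diagonal. Its first block is invertible at $\sigma=0$. Its second block has entries $\langle\sigma,e_{ij}\rangle=\sigma_{ji}$. So the lowest order part of $\Delta$ is a non-zero multiple of $\det(\sigma_{JI})$.

Use these values in two copies of $\Delta$, and exchange $I$ and $J$ in the other two. Then $Q=c\det(\sigma_{IJ})^2\det(\sigma_{JI})^2$ with $c\ne0$. Up to the factor $c$, this is the sum of the terms of $\det^2$ which involve only the two off-diagonal blocks. It has real coefficients and is invariant under transposition, so $Q(\partial)\det^2$ is $c$ times a positive number.
\end{proof}

\subsection{Proof of Theorem \ref{hyper}}
Consider the bracket polynomial
\[
P=\Theta^{15}\,\Psi(\phi_1)\cdots\Psi(\phi_7),
\]
where each copy of $\Psi$ has its own new Lie variables. Its degree $N$ is $O(n)$. For $\mathbf j\in\mathbb Z_{\ge0}^7$ and new Lie variables $h_1,\dots,h_7$, put $P_{\mathbf j}=P\prod_i\langle\phi_i,h_i\rangle^{j_i}$.

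\emph{Vanishing.} Evaluate the Lie variables so that $\tr(Z_1[Z_2,Z_3])=0$. By Proposition \ref{theta} and Lemma \ref{psi}, $P_{\mathbf j}$ vanishes along $\cC^7$ to order at least $15+7(2n-4)>7(2n-2)$. So $\mu^{\otimes7}(P_{\mathbf j})=0$ by Lemma \ref{vanish}.

\emph{Non-vanishing.} By Proposition \ref{theta}(2), we can evaluate the variables of $\Theta$ and choose conjugates $h_i$ of $H$ so that $\Theta(h_1,\dots,h_7)\ne0$. In the $i$-th copy of $\Psi$, use the corresponding conjugates of the values in Lemma \ref{psi}. Put
\[
F(t_1,\dots,t_7)=\sum_{\mathbf j}\mu^{\otimes7}(P_{\mathbf j})\prod_i\frac{t_i^{j_i}}{j_i!}.
\]
Write $\Theta^{15}$ as a sum of products of polynomials in the separate $\phi_i$. Since $\mu$ is equivariant, Lemma \ref{asym} applies to each factor, with $h_i$ in place of $H$. It shows that the coefficient of $\prod_it_i^{-k}e^{2t_i}$ in $F$ is a non-zero constant times $\Theta(h_1,\dots,h_7)^{15}$ times a tensor product of conjugates of $\Pi$. Hence $F\ne0$.

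Let $\mathcal E$ be the space of entire functions in the span of the functions in Lemma \ref{asym}(1). For $f\in\mathcal E$, the function $t^Nf$ solves a constant coefficient differential equation of order $5(N+1)$. So $f$ is determined by its first $5(N+1)$ Taylor coefficients. The matrix coefficients of $F$ lie in $\mathcal E^{\otimes7}$. Therefore $\mu^{\otimes7}(P_{\mathbf j})\ne0$ for some $\mathbf j$ with all $j_i<5(N+1)$. Fix this $\mathbf j$. Then $P_{\mathbf j}$ has degree $O(n)$.

\emph{The word.} By \eqref{sym}, as a function of the Lie variables,
\[
\mu^{\otimes7}(P_{\mathbf j})=\sum_\alpha c_\alpha\,A_{\alpha1}\otimes\dots\otimes A_{\alpha7},
\]
where $c_\alpha\in\CC$ and each $A_{\alpha i}$ is a product of operators $\ad(u)$, with $u$ a Lie monomial. Set
\[
w=\sum_\alpha c_\alpha\,A_{\alpha1}D_1A_{\alpha2}D_2\cdots D_6A_{\alpha7}(Y),
\]
where $Y$ is a new variable and each $D_i$ is a product of at most six operators $\ad$ of further new variables. This is a Lie word of degree $O(n)$, and it vanishes when $\tr(Z_1[Z_2,Z_3])=0$.

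It remains to choose the lengths of the $D_i$ so that $w$ is non-trivial. At a point where the tensor above is non-zero, the sum defining $w$ is non-zero for suitable rank one operators $D_i\in\End(\g)$ and suitable $Y$. So it suffices to know that products of at most six operators $\ad(x)$ span $\End(\g)$. This holds because $\ad(e_{1n})^2$ is the rank one operator $x\mapsto-2\langle e_{1n},x\rangle e_{1n}$, and $\g$ is spanned by the images of $e_{1n}$ under products of at most two operators $\ad(x)$. \qed

\end{document}
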